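\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calB}{\mathcal B}
\newcommand{\Link}{\mathit{Link}}
\newcommand{\Tang}{\mathit{Tang}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\op}{\mathbin{\triangleright}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Lee's degeneration for an arbitrary link homology theory}
\author{Claude}
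\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar-Natan and Morrison showed that the Khovanov--Lee complex of a tangle breaks up, in a Karoubi envelope, into one generator for each red-green colouring. We prove such a theorem for every link homology theory that is functorial, is multiplicative under split union, and has a split semisimple algebra on the unknot. No skein relation is assumed. The colours form a finite quandle, and there is one generator for each quandle colouring. If the theory is a deformation of one with a local unknot algebra of rank $N$, in characteristic $0$ or $p>N$, the quandle is trivial and an $n$--component link has $N^n$ generators. This can fail when $p=N$. We also classify the theories in question. In rank two they are Lee's, up to regrading and rescaling, and in no rank do they detect exotic surfaces.
\end{abstract}

\maketitle

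\section{Introduction}\label{sec:intro}

When Lee \cite{Lee} replaced the relation $x^2=0$ of Khovanov homology by $x^2=1$, she found that an $n$--component link is left with just $2^n$ generators, whose degrees are given by linking numbers. Rasmussen \cite{Ras} followed these generators through cobordisms and obtained his bound on the slice genus. Wehrli \cite{Weh} gave a second proof of Lee's result, and Bar-Natan and Morrison \cite{BM} made it local: once projections are given images, the complex of any tangle becomes a direct sum of coloured smoothings.

The same thing has since been seen in many other places. It happens for $\mathfrak{sl}_N$ homology (Gornik \cite{Gor}), for its coloured version (Wu \cite{Wu}) and for instanton homology with local coefficients (Kronheimer and Mrowka \cite{KM}). Rose and Wedrich \cite{RW} used Karoubi envelopes to decompose all deformations of coloured $\mathfrak{sl}_N$ homology, and Morrison, Walker and Wedrich \cite{MWW} studied this decomposition together with the cobordism maps. Each of these arguments looks inside one particular theory. Here we show that the degeneration is forced by the topology of surfaces in four dimensions, so that it can be proved once for all theories.

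\begin{defn}\label{def:theory}
A \emph{link homology theory} is a symmetric monoidal functor $H$ from the category of oriented links and link cobordisms, under split union, to a symmetric monoidal category $\calC$ in which projections have images. The value $A=H(U)$ on the unknot is a commutative Frobenius algebra in $\calC$. We call $H$ \emph{split of rank $N$} if $\calC$ is additive, the ring of scalars $\operatorname{End}(\one)$ has exactly two idempotents, and $A\cong\one^{\oplus N}$ as an algebra. In that case the $N$ factors are called the \emph{colours} of $H$.
\end{defn}

One might guess that such a theory always has $N^n$ generators. The guess is wrong, because the functions on the set of Fox $3$--colourings of a link form a split theory of rank three. Our main result says that examples of this kind are the only thing the guess overlooks. (Extensions to tangles are defined in Section~\ref{sec:theories}, and $H$ is always an extension of itself.)

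\begin{thm}\label{thm:main}
Let $H$ be a split link homology theory and let $F$ be an extension of $H$ to tangles with a given boundary. The set $X$ of colours has a canonical quandle structure, and for every tangle $T$,
\[
F(T)\cong\bigoplus_{c\in\Col_X(T)}P_c\otimes G_{\partial c}.
\]
Here $c$ runs over the $X$--colourings of $T$, each $P_c$ is an invertible object of $\calC$, and $G_{\partial c}$ depends only on the colours of the endpoints and not on $T$. In particular $H(L)\cong\bigoplus_c P_c$ for a link $L$.

The map induced by a cobordism $\Sigma$ is a sum of one term for each colouring of $\Sigma$, and each term is an isomorphism between the summands at its two ends.
\end{thm}

In the homotopy category of bounded complexes of finitely generated free modules over a field, or over $\Z[\frac12]$, an invertible object is a single generator in some degree. So the theorem does describe a complex with no differential. For Lee's theory it returns the theorem of \cite{BM} (Remark~\ref{rem:BM}). There is also a version in which $A$ is only separable and $\calC$ need not be additive (Theorem~\ref{thm:separable}).

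Why, then, do quandles not appear in the work of Lee and Gornik? Their theories are deformations of theories such as Khovanov's, in which all the colours have run together, and this alone is enough.

\begin{thm}\label{thm:trivial}
Let $R$ be a local domain with residue field $\kappa$, and let $K$ be an algebraic closure of its field of fractions. Let $H$ be a link homology theory with additive target, with ring of scalars $R$, and with $H(U)\cong\one^{\oplus N}$ as an object, so that $A$ is an ordinary $R$--algebra. Suppose that $A\otimes\bar\kappa$ is local and that $A\otimes K\cong K^N$.

If $\kappa$ has characteristic $0$ or $p>N$, then after extending scalars to $K$ the quandle is trivial. A tangle with $n$ components therefore has $N^n$ summands, and for a link
\[
H(L)\cong\bigoplus_{c\colon\pi_0L\to X}\ \bigotimes_{\{x,y\}\subset X,\ x\neq y}P_{xy}^{\otimes\lk(L_x,L_y)},
\]
where the $P_{xy}$ are fixed invertible objects and $L_x$ is the sublink coloured $x$. For every odd prime $p$ there is a counterexample with $\operatorname{char}\kappa=N=p$.
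\end{thm}

Rasmussen's argument then applies to every filtered theory of this kind (Corollary~\ref{cor:ras}).

Finally, we can list all the split theories. For a quandle $X$, let $\calB(X)$ be the category of $X$--coloured links and bordism classes of $X$--coloured cobordisms. It is a groupoid in which every object is invertible.

\begin{thm}\label{thm:class}
Let $\calC$ be a target allowed for split theories in Definition~\ref{def:theory}. Up to isomorphism, split theories with values in $\calC$ correspond bijectively to triples $(X,s,Z)$, where $X$ is a finite quandle, $s$ assigns an invertible scalar to each orbit of $X$, and $Z\colon\calB(X)\to\calC$ is a symmetric monoidal functor.
\end{thm}

\begin{cor}\label{cor:two}
A split theory of rank two is the same as an unordered pair of invertible scalars (the values of the red and green spheres) together with an invertible object (the value of the positive red-green Hopf link).
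\end{cor}

\begin{cor}\label{cor:exotic}
If two oriented cobordisms differ by a homeomorphism of the $4$--ball that fixes its boundary, they induce the same map in every split theory.
\end{cor}

Several ingredients come from elsewhere. The use of projections is that of \cite{BM}. A saddle followed by its reverse is a tube, which can be cut; this observation drives the torsion bounds of Sarkar \cite{Sar} and of Juh\'asz, Miller and Zemke \cite{JMZ}. Invariants made from quandle colourings and their bordism classes are due to Carter, Jelsovsky, Kamada, Langford and Saito \cite{CJKLS} and to Fenn, Rourke and Sanderson \cite{FRS}, and the point of Theorem~\ref{thm:class} is the converse. Corollary~\ref{cor:exotic} is in the line of the results of Rasmussen \cite{Ras2} and Tanaka \cite{Tan} on closed surfaces in Khovanov homology. The closest axiomatic results we know are Reutter's theorem that semisimple $4$--dimensional field theories do not detect exotic smooth structures \cite{Reu}, and the theorem of Johnson-Freyd and Yu that fusion $2$--categories without line operators are grouplike \cite{JFY}.

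\subsection{What is still missing?}
Functoriality is an input here, and in examples it is usually harder to prove than the degeneration itself. So we gain generality, and not a shortcut to the known cases. We also say little about the non-reduced factors of $A$. The tensor product formula of \cite{RW} cannot follow from our axioms: the direct sum of copies of Khovanov homology indexed by the maps $\pi_0L\to\{1,2\}$ satisfies them, and its summands are not tensor products over sublinks. Lastly, small characteristics deserve a closer look.

\begin{prob}
Determine which quandles occur in the setting of Theorem~\ref{thm:trivial} when $0<\operatorname{char}\kappa\le N$.
\end{prob}

\subsection{The plan}
Sections~\ref{sec:theories} and~\ref{sec:quandles} collect what we need about cobordisms and quandles. In Section~\ref{sec:colours} we replace the dots of Khovanov homology by ``tethers'', find the quandle, and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:trivial} is proved in Section~\ref{sec:trivial}, and Theorem~\ref{thm:class} and its corollaries in Section~\ref{sec:census}.

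\section{A quick review of links and cobordisms}\label{sec:theories}

Everything is smooth and oriented. Tangles lie in the cube $I^3$, with their endpoints on a horizontal line in its right face, and diagrams are drawn as seen from above. For a fixed boundary $\partial$, the category $\Tang(\partial)$ has tangles as objects. Its morphisms are cobordisms in $I^3\times I$ with side boundary $\partial\times I$, up to isotopy rel boundary. We put $\Link=\Tang(\emptyset)$.

The split union $L\sqcup T$ places a link $L$ to the left of $T$. It makes $\Link$ a symmetric monoidal category, whose symmetry carries two boxes around one another horizontally, and it makes $\Tang(\partial)$ a module category over $\Link$.

An \emph{extension} of $H\colon\Link\to\calC$ to tangles with boundary $\partial$ is a module functor over $H$. That is, it consists of a $\calC$--module category $\calM$ in which projections have images, a functor $F\colon\Tang(\partial)\to\calM$, and coherent natural isomorphisms $F(L\sqcup T)\cong H(L)\otimes F(T)$. Whenever $\calC$ is called additive, we assume that $\calM$ and all tensor products are additive too.

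Asking for images costs nothing, since a category embeds fully faithfully in its Karoubi envelope (see \cite[Section 3]{BM}). To \emph{extend scalars} from $R$ to $K$, we tensor all morphism groups with $K$ and then take Karoubi envelopes.

The model example is Bar-Natan's complex of a tangle \cite{BN}, taken up to homotopy and with its signs corrected \cite{CMW,Bla}. The $\mathfrak{sl}_N$ complexes and their deformations are further examples \cite{ETW}. In these theories the symmetry of $\Link$ is a planar isotopy of diagrams, so it does act by interchanging tensor factors.

Discs and pairs of pants give $A=H(U)$ its unit $1$, counit $\epsilon$, product $m$ and coproduct $\Delta$. We often write equations between morphisms of $\calC$ as though $A$ had elements.

A \emph{tube} is an embedded $1$--handle attached to a cobordism, compatibly with the orientation. We use the following standard fact \cite{Boy}: \emph{up to isotopy, the result of attaching several tubes depends only on the homotopy classes of their cores}, where the cores meet the surface only at their ends and the ends are free to slide. Indeed, in four dimensions a homotopy of a family of arcs can be made an isotopy by general position. The tube about a given core is then specified by a path, with given ends, in the simply connected space of oriented planes in $\mathbb R^3$.

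\section{A quick review of quandles}\label{sec:quandles}

A \emph{quandle} is a set with an operation $\op$ such that $x\op x=x$ and each map $x\mapsto x\op y$ is an automorphism. Its \emph{orbits} are those of the group generated by these automorphisms. It is \emph{trivial} if $x\op y=x$ always. A quandle with two elements is trivial, since $x\mapsto x\op y$ is a permutation fixing $y$.

Let $M$ be a tangle in $I^3$, a cobordism in $I^3\times I$, or a $3$--manifold in $I^3\times I^2$. The \emph{ceiling} is the top face of $I^3$, multiplied by the remaining factors. The \emph{fundamental quandle} $Q(M)$ consists of the homotopy classes of paths in the exterior of $M$ that run from the ceiling to the boundary of a tubular neighbourhood of $M$. The path $\gamma\op\delta$ follows the meridian loop defined by $\delta$ and then follows $\gamma$. An \emph{$X$--colouring} of $M$ is a homomorphism $Q(M)\to X$, and $\Col_X(M)$ is the set of these.

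For tangles and cobordisms, $Q(M)$ has a finite Wirtinger presentation, generated by the vertical paths to the arcs or sheets of a diagram \cite{Joy,FR,CJKLS}. So a colouring is a labelling of a diagram that obeys a rule at each crossing. In particular it gives a colour to each endpoint of a tangle. We need the following standard properties.

\begin{enumerate}
\item[(Q1)] $Q$ takes split unions to coproducts and composites of cobordisms to pushouts. Thus colourings of the pieces that agree where the pieces meet glue uniquely, and generators for the pieces together generate the whole. The same holds for gluing along side faces.
\item[(Q2)] $Q(T\times I)=Q(T)$. If $\bar M$ is obtained from $M$ by reflecting a horizontal or time coordinate and reversing the orientation, then $Q(\bar M)=Q(M)$.
\item[(Q3)] Let $D_n\colon\emptyset\to U^{\sqcup n}$ consist of $n$ standard discs. Then $Q(D_n)$ is the free quandle on the vertical paths $a_1,\dots,a_n$. We call its elements \emph{words}.
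\item[(Q4)] Let $\Sigma'$ be obtained from $\Sigma$ by attaching a tube. After a homotopy, the core runs up to the ceiling along some $\gamma\in Q(\Sigma)$ and back down along some $\gamma'\in Q(\Sigma)$. Pushing paths off the handle defines a surjection $Q(\Sigma)\to Q(\Sigma')$, under which $\gamma$ and $\gamma'$ have the same image.
\end{enumerate}

\section{Tethers and colours in an arbitrary theory}\label{sec:colours}

In this section $H$ is any link homology theory and $F$ is any extension of it. We will say so when we need $H$ to be split.

In Lee's theory one colours a sheet of a surface by placing a combination of dots on it. All that we can do in general is to feed an element of $A$ into the sheet through a tube, and we must then remember which way the tube went.

Let $\Sigma\colon T\to T'$ be a cobordism and let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a list of elements of $Q(\Sigma)$. Take the split union of $n$ standard discs $U\to\emptyset$ with $\Sigma$. Join the $i$th disc to $\Sigma$ by a tube whose core rises vertically to the ceiling, runs just beneath it, and comes down along $\gamma_i$. We call these tubes \emph{tethers}. By Section~\ref{sec:theories} the result is a well defined morphism
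\[
\Sigma[\gamma]\colon U^{\sqcup n}\sqcup T\to T'.
\]
For example, $D_1[a_1]$ is the identity of $U$ and $D_1[a_1,a_1]$ is the pair of pants.

\begin{lem}\label{lem:tethers}
Tethers obey the following rules.
\begin{enumerate}
\item Permuting $\gamma$ precomposes $\Sigma[\gamma]$ with the corresponding symmetry of $U^{\sqcup n}$. Up to the symmetry that reorders the inputs, $(\Sigma'\sqcup\Sigma)[\gamma',\gamma]=\Sigma'[\gamma']\sqcup\Sigma[\gamma]$.
\item If $\gamma$ and $\gamma'$ are lists in $Q(\Sigma)$ and $Q(\Sigma')$, then $(\Sigma'\circ\Sigma)[\gamma',\gamma]=\Sigma'[\gamma']\circ(\id\sqcup\Sigma[\gamma])$.
\item $\Sigma[\gamma]\circ(D_n\sqcup\id)=\Sigma$.
\item For words $w_1,\dots,w_k\in Q(D_n)$,
\[
\Sigma[w_1(\gamma),\dots,w_k(\gamma)]=\Sigma[\gamma]\circ(D_n[w_1,\dots,w_k]\sqcup\id).
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), the two sides are isotopic before the tethers are attached. The isotopy moves only the horizontal and time coordinates, so it preserves vertical paths and matches the cores up to homotopy.

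In (3), the $i$th disc of $D_n$ and the $i$th disc of the construction form a small unknotted sphere at the end of the $i$th tether. The sphere and tether together are a finger pushed out of $\Sigma$ along $\gamma_i$, and we retract it. The path $a_i$ ends at the tip of the finger, so the retraction drags it to $\gamma_i$.

It follows that this isotopy takes the image of a word $w$ to $w(\gamma)$. Attaching tethers along $w_1,\dots,w_k$ to the left side of (3), and using (1) and (2), gives (4).
\end{proof}

A word $w\in Q(D_n)$ now gives a morphism $w^*=H(D_n[w])\colon A\to A^{\otimes n}$. For a commutative algebra $B$ in $\calC$, let $\Pt(B)$ be the set of algebra maps $A\to B$. Given $x_1,\dots,x_n\in\Pt(B)$, write $x_1\cdots x_n\colon A^{\otimes n}\to B$ for their product.

\begin{lem}\label{lem:quandle}
Each $w^*$ is an algebra map, and $H(D_n[w_1,\dots,w_k])=w_1^*\cdots w_k^*$. The set $\Pt(B)$ is a quandle, in which words are evaluated by $w(x_1,\dots,x_n)=(x_1\cdots x_n)\circ w^*$.
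\end{lem}

\begin{proof}
The cobordism $D_n$ is the split union of $k$ copies of $D_n$ followed by the $k$--fold product of the algebra $U^{\sqcup n}$. The quandle of each copy maps identically to $Q(D_n)$. So Lemma~\ref{lem:tethers}(1) and (2) give the formula for $H(D_n[w_1,\dots,w_k])$.

By parts (4) and (3) of that lemma, $D_n[w]\circ D_1[a_1,a_1]=D_n[w,w]$ and $D_n[w]\circ D_1=D_n$. Hence $w^*$ preserves the product and the unit.

Part (4) with $\Sigma=D_n$ gives $v(w_1,\dots,w_k)^*=(w_1^*\cdots w_k^*)\circ v^*$. Also $a_i^*$ is the inclusion of the $i$th tensor factor. Thus evaluation of words respects substitution, and $a_i(x)=x_i$. The operation defined by the word $a_1\op a_2$ therefore satisfies every identity that holds in free quandles.
\end{proof}

\begin{defn}
A \emph{colour} is an algebra map $x\colon A\to\one$ for which there is a morphism $e_x\colon\one\to A$ with $x(e_x)=1$ and $ae_x=x(a)e_x$. We write $X$ for the set of colours and put $s_x=\epsilon(e_x)$.
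\end{defn}

The element $e_x$ is unique, because the product of two candidates equals each of them. If $H$ is split, the colours are the $N$ coordinate projections and the $e_x$ are the minimal idempotents, so that
\begin{equation}\label{eq:split}
\sum_{x\in X}e_x=1\qquad\text{and}\qquad x(e_y)=\delta_{xy}.
\end{equation}

\begin{lem}\label{lem:algebra}
The set $X$ is a subquandle of $\Pt(\one)$. Each $s_x$ is invertible, and $\Delta(1)\,(e_x\otimes e_x)=s_x^{-1}e_x\otimes e_x$.
\end{lem}

\begin{proof}
We have $x\op y=x\circ\rho_y$, where
\begin{equation}\label{eq:rho}
\rho_y=(\id\otimes y)\circ(a_1\op a_2)^*\colon A\to A.
\end{equation}
The quandle axioms in $\Pt(A)$ show that $\rho_y$ is an algebra automorphism, whose inverse is given by the same formula with $\op^{-1}$. Algebra automorphisms preserve colours.

Next, $\Delta(e_x)=\Delta(1)(e_x\otimes e_x)=t\,e_x\otimes e_x$, where $t=(x\otimes x)\Delta(1)$. Applying $\epsilon\otimes x$ gives $1=ts_x$.
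\end{proof}

Now we feed idempotents into the tethers. For a list $\gamma$ in $Q(\Sigma)$ and a list $x\in X^n$, put
\[
F(\Sigma;\gamma,x)=F(\Sigma[\gamma])\circ(e_{x_1}\otimes\dots\otimes e_{x_n}\otimes\id)\colon F(T)\to F(T').
\]
Suppose we add one more tether, along $w(\gamma)$ and with colour $y$. By Lemmas~\ref{lem:tethers}(4) and~\ref{lem:quandle}, the effect is to multiply $e_{x_1}\otimes\dots\otimes e_{x_n}$ by $w^*(e_y)$. This is the same as multiplying by the scalar $w(x)(e_y)$, so
\begin{equation}\label{eq:key}
F\bigl(\Sigma;(\gamma,w(\gamma)),(x,y)\bigr)=w(x)(e_y)\cdot F(\Sigma;\gamma,x).
\end{equation}
For a colouring $c$ of $\Sigma$, choose a list $\gamma$ that generates $Q(\Sigma)$ and define
\[
F(\Sigma,c)=F(\Sigma;\gamma,c(\gamma)).
\]
We also write $c$ for the restriction of $c$ to a piece or an end of $\Sigma$.

\begin{prop}\label{prop:decomp}
The map $F(\Sigma,c)$ is independent of $\gamma$, and is compatible with composition and split union of coloured cobordisms. In particular $p_c=F(T\times I,c)$ is a projection. If $F(T,c)$ denotes its image, then $F(\Sigma,c)$ is a morphism $F(T,c)\to F(T',c)$. If $H$ is split, then
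\[
F(T)=\bigoplus_{c\in\Col_X(T)}F(T,c)\qquad\text{and}\qquad F(\Sigma)=\sum_{c\in\Col_X(\Sigma)}F(\Sigma,c).
\]
\end{prop}

\begin{proof}
By \eqref{eq:key}, nothing changes when a further tether, coloured according to $c$, is added to a generating list. So two generating lists give the same map as their concatenation. The compatibilities follow from Lemma~\ref{lem:tethers}(1) and (2) and from (Q1).

Let $H$ be split and let $\gamma$ generate $Q(\Sigma)$. By Lemma~\ref{lem:tethers}(3) and \eqref{eq:split}, $F(\Sigma)=\sum_{x\in X^n}F(\Sigma;\gamma,x)$. If $\gamma\mapsto x$ does not define a colouring, there are words with $w(\gamma)=v(\gamma)$ but $w(x)\ne v(x)$. Take $y=w(x)$ in \eqref{eq:key}. Using $w$, the left side is $F(\Sigma;\gamma,x)$, and using $v$, it is $0$. So only colourings contribute, and in particular $\sum_cp_c=\id$. If $c\ne c'$, then $p_cp_{c'}$ has two tethers along the same path with different colours, and it vanishes by \eqref{eq:key}.
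\end{proof}

It remains to see that the summands are small. The tool is a neck cutting relation, which holds in every theory.

\begin{lem}\label{lem:tube}
Let $\Sigma'$ be obtained from $\Sigma$ by attaching a tube, with $\gamma,\gamma'$ as in (Q4). Let $c'$ be a colouring of $\Sigma'$, let $c$ be the induced colouring of $\Sigma$, and put $x=c(\gamma)=c(\gamma')$. Then
\[
F(\Sigma',c')=s_x^{-1}F(\Sigma,c).
\]
Split union with an unknotted sphere coloured $x$ multiplies $F(\Sigma,c)$ by $s_x$. The scalar $s_x$ depends only on the orbit of $x$.
\end{lem}

\begin{proof}
Choose a generating list $\delta$ for $Q(\Sigma)$ that begins with $\gamma,\gamma'$. By (Q4) it also generates $Q(\Sigma')$. Let $C\colon\emptyset\to U\sqcup U$ be the standard annulus, so that $H(C)=\Delta(1)$. Then
\[
\Sigma'[\delta]=\Sigma[\gamma,\gamma',\delta]\circ(C\sqcup\id).
\]
Indeed, on the right $C$ and two discs form an unknotted sphere, which merely joins the first two tethers into one tube with the required core. By Lemmas~\ref{lem:tethers}(4) and~\ref{lem:quandle}, $F(\Sigma',c')$ is therefore obtained from $F(\Sigma;\delta,c(\delta))$ by multiplying the first two inputs $e_x\otimes e_x$ by $\Delta(1)$. Now apply Lemma~\ref{lem:algebra}.

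The coloured sphere has value $\epsilon(e_x)=s_x$. For the last claim, take the split union of a sphere coloured $x$ and a disc $D_1$ coloured $y$. Its value is $s_xe_y$. Carrying the sphere once around a meridian of the disc, in the appropriate direction, is an isotopy that changes the colour of the sphere to $x\op y$. Hence $s_xe_y=s_{x\op y}e_y$, and we apply $y$.
\end{proof}

\begin{prop}\label{prop:iso}
Every coloured cobordism induces an isomorphism $F(T,c)\to F(T',c)$. For every coloured link, $H(L,c)$ is an invertible object of $\calC$.
\end{prop}

\begin{proof}
A cobordism is a composite of isotopies, births, deaths and saddles, so we may assume that $\Sigma$ is one of these. Let $\bar\Sigma$ be its time reverse, coloured by (Q2).

For an isotopy, $\bar\Sigma$ is inverse to $\Sigma$. For a saddle, each of $\bar\Sigma\circ\Sigma$ and $\Sigma\circ\bar\Sigma$ is an identity cobordism with one tube attached. For a birth, $\bar\Sigma\circ\Sigma$ is an identity together with a sphere, while $\Sigma\circ\bar\Sigma$ becomes an identity when one tube is attached. A death is the reverse of a birth. In each case Lemma~\ref{lem:tube} shows that both composites induce invertible scalars on the relevant summands.

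Now spin $L$ through a half turn about the left face of its cube, in the plane of the left-right and time coordinates. This sweeps out a cobordism $\bar L\sqcup L\to\emptyset$. It is a bent copy of $L\times I$, and the bending preserves heights, so every colouring $c$ of $L$ extends over it. Hence $H(\bar L,c)\otimes H(L,c)\cong H(\emptyset)=\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Propositions~\ref{prop:decomp} and~\ref{prop:iso}, we need only compare coloured tangles $(T,c)$ and $(T_0,c_0)$ whose endpoints have the same colours. They glue to a coloured link $(T\cup\bar T_0,c\cup c_0)$. Spinning $T_0$ as above gives a coloured cobordism from $\bar T_0$ and $T_0$, standing back to back, to a set of straight strands. Gluing $T\times I$ onto its left side gives a coloured cobordism
\[
(T\cup\bar T_0)\sqcup T_0\longrightarrow T.
\]
By Proposition~\ref{prop:iso},
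\[
F(T,c)\cong H(T\cup\bar T_0,c\cup c_0)\otimes F(T_0,c_0),
\]
and the first factor is invertible. For each colouring $\beta$ of the endpoints that occurs, fix one $(T_0,c_0)$ and set $G_\beta=F(T_0,c_0)$. For links take $T_0=\emptyset$.
\end{proof}

\begin{rem}\label{rem:BM}
Here is the dictionary with \cite{BM}. In Lee's theory $X$ has two elements, so it is trivial and there are $2^n$ summands. A tangle is cobordant to its oriented smoothing, so for a constant colouring $c$, Proposition~\ref{prop:iso} identifies $F(T,c)$ with that smoothing, suitably coloured. Reversing a component only shifts Bar-Natan's complex, and it interchanges the two projections on that component. So every summand is a coloured oriented smoothing for some orientation of $T$. These are the alternately coloured smoothings, by \cite[Proposition 1.3]{BM}.
\end{rem}

Proposition~\ref{prop:iso} made no assumption on $H$, and this lets us drop splitness. Call $H$ \emph{separable} if the handle element $h=m\Delta(1)$ is invertible in $A$. An example is the theory with $x^2=t$ over $\Z[\frac12,t^{\pm1}]$, which has no colours at all.

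\begin{thm}\label{thm:separable}
Let $H$ be a separable theory and $L$ a link. There is a commutative algebra $B$ in $\calC$, a retract of a tensor power of $A$, such that algebra maps from $B$ to any commutative algebra $B'$ are the same as $\Pt(B')$--colourings of $L$. The object $H(L)$ is an invertible $B$--module.
\end{thm}

\begin{proof}
The element $e=(h^{-1}\otimes1)\Delta(1)$ satisfies $m(e)=1$ and $(a\otimes1)e=(1\otimes a)e$. So it is idempotent, and two algebra maps $f,g\colon A\to B'$ are equal exactly when $(fg)(e)=1$. Choose a finite presentation of $Q(L)$, with generators $\gamma_1,\dots,\gamma_n$ and relations $v_j=w_j$. Let $B$ be the image of multiplication by the idempotent $\pi=\prod_j(v_j^*w_j^*)(e)$ on $A^{\otimes n}$. It has the stated universal property.

The algebra $A^{\otimes n}$ acts on $H(L)$ through $(L\times I)[\gamma]$. Since $v_j(\gamma)=w_j(\gamma)$, Lemma~\ref{lem:tethers}(4) shows that the $j$th factor of $\pi$ acts as $m(e)=1$ fed into a single tether. So $H(L)$ is a $B$--module.

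Now regard $B\otimes H(-)$ as a link homology theory with values in the Karoubi envelope of the category of free $B$--modules, with tensor product over $B$. Every $x\in\Pt(B)$ is a colour of this theory, with $e_x=(x\otimes\id)(e)$. So the identity of $B$ gives a colouring $c$ of $L$. The projection $p_c$ on $B\otimes H(L)$ is multiplication by the image $e_B$ of $e^{\otimes n}$ in $B\otimes B$. It is split by the $B$--linear maps $b\otimes v\mapsto bv$ and $v\mapsto e_B(1\otimes v)$. Its image is therefore $H(L)$, which is invertible by Proposition~\ref{prop:iso}.
\end{proof}

\section{Why Lee's colours never change}\label{sec:trivial}

Colours that coincide in the undeformed theory act on $A$ in nearly the same way. Since they lie in a finite group, they must act in exactly the same way.

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
After extending scalars, the theory is split and $X$ is the set of $R$--algebra maps $A\to K$. Choose a valuation ring $V$ of $K$ that dominates $R$, and let $\mathfrak m$ be its maximal ideal. Since $A$ is finite over $R$, every colour takes values in $V$. Since $A\otimes\bar\kappa$ is local, all colours agree modulo $\mathfrak m$.

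The maps $(a_1\op^{\pm1}a_2)^*$ are induced by cobordisms, so they are defined over $R$. By \eqref{eq:rho}, the $\rho_y$ are therefore automorphisms of $A\otimes V$, and they all agree modulo $\mathfrak m$. Put $g=\rho_x\rho_y^{-1}$. It extends to an automorphism of the $K$--algebra $K^N$, so $g^r=1$ for $r=N!$. The operator $1+g+\dots+g^{r-1}$ is congruent to $r$ modulo $\mathfrak m$, so it is invertible by our assumption on the characteristic. Its product with $g-1$ is zero, and hence $g=1$. Therefore $x\op y=x\op x=x$.

A colouring by a trivial quandle is a choice of one colour for each component. Let $P_{xy}$ be the summand of the positive Hopf link coloured by $x$ and $y$. By Proposition~\ref{prop:iso} and its proof, the negative Hopf link gives $P_{xy}^{-1}$, while coloured unlinks and one-coloured links give $\one$, as they bound coloured surfaces. Two saddles change a crossing of a link at the cost of splitting off a Hopf link with the sign and colours of that crossing. Unlink $L$ by crossing changes. For $x\ne y$, the signed number of Hopf links with colours $x,y$ that are split off is $\lk(L_x,L_y)$. This gives the formula for $H(L)$.

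For the counterexample, let $p$ be an odd prime and use Fox colourings, that is, the quandle $\F_p$ with $x\op y=2y-x$. Then $\Col(M)$ is an $\F_p$--vector space; let $d(M)$ be its dimension. Let $H(L)$ be the space of complex functions on $\Col(L)$, and for $\Sigma\colon L\to L'$ put
\[
(H(\Sigma)f)(c')=p^{(d(L')-d(L)-\chi(\Sigma))/2}\sum_{c\in\Col(\Sigma),\ c|_{L'}=c'}f(c|_L).
\]
The exponent is additive under composition and split union, so by (Q1) this is a link homology theory. Take the characters of $\Col(L)$ as a basis of $H(L)$. By orthogonality of characters, a matrix entry of $H(\Sigma)$ vanishes unless the two characters have the same pullback to $\Col(\Sigma)$. In that case it equals $p^{k/2}$, where
\[
k=2d(\Sigma)-d(L)-d(L')-\chi(\Sigma).
\]

For isotopies, births and deaths, $k=0$. For a saddle, $L$ and $L'$ are the two crossingless closures of a four-ended tangle $S$, and $\Col(\Sigma)$ consists of the colourings of $S$ that are constant on the endpoints. Modulo constants, the boundary values of the colourings of $S$ form a line. Indeed, they are the image of $H^1(Y;\F_p)\to H^1(\partial Y;\F_p)\cong\F_p^2$, where $Y$ is the double branched cover of $S$, and this image is half-dimensional by duality. A nonconstant boundary value cannot extend over both closures. So $d(L)+d(L')\le2d(\Sigma)+1$, and $k\ge0$.

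Thus the characters span a theory over the localisation $R$ of $\Z[\sqrt p]$ at $(\sqrt p)$. For the pair of pants $k=0$, so $A$ is the group ring $R[\Z/p]$. This becomes local over $\bar\F_p$ and split over $K$. But the Hopf link has only $p$ Fox colourings, and not $p^2$.
\end{proof}

Bar-Natan and Morrison asked how their decomposition interacts with the filtration \cite[Problem 1.4]{BM}. In our setting, the mere existence of a filtration forces the quandle to be trivial, and that is all Rasmussen's argument needs.

\begin{cor}\label{cor:ras}
Let $H$ be a split theory of rank $N$ with values in finite dimensional (possibly homologically graded) vector spaces over a field $k$ of characteristic $0$, and let $d$ be a positive integer. Suppose that the spaces $H(L)$ carry finite increasing filtrations, compatible with the monoidal structure, and that $H(\Sigma)$ raises filtration degree by at most $-d\chi(\Sigma)$. Suppose also that $A_{<-d}=0$ and $A_{\le-d}=k\cdot1$.

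Then $\dim H(L)=N^n$ for every $n$--component link. For a colour $x$ and a knot $J$, let $\sigma_x(J)$ be the filtration degree of the line $H(J,x)$. If $J$ and $J'$ are joined by a connected cobordism of genus $g$, then $|\sigma_x(J)-\sigma_x(J')|\le2dg$.
\end{cor}

\begin{proof}
The Rees modules $\bigoplus_jH(L)_{\le j}\,t^j$, with the maps $t^{-d\chi(\Sigma)}H(\Sigma)$, form a theory over $k[t]$. Localise it at $(t)$. Its unknot algebra is generically split. At $t=0$ it is the associated graded algebra of $A$, which after a shift by $d$ is nonnegatively graded with only scalars in degree $0$, and so is local over $\bar k$. Theorem~\ref{thm:trivial} now gives the dimension.

In particular the Hopf link has $N^2$ colourings. These are the pairs with $x\op y=x$ and $y\op x=y$, so the quandle of $H$ is trivial. A connected cobordism then has only constant colourings, so by Theorem~\ref{thm:main} it maps $H(J,x)$ isomorphically to $H(J',x)$. Hence $\sigma_x(J')\le\sigma_x(J)+2dg$, and we reverse the cobordism for the other inequality.
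\end{proof}

\section{A census of the split theories}\label{sec:census}

Two coloured cobordisms $\Sigma_0,\Sigma_1$ with the same coloured boundary are \emph{bordant} if there is a coloured $3$--manifold $M\subset I^3\times I\times I$ that restricts to $\Sigma_i$ where the last coordinate is $i$, and whose remaining boundary is $\partial\Sigma_0\times I$. For an orbit $o$ of $X$, let $\chi_o(\Sigma,c)$ be the Euler characteristic of the union of the components whose colours lie in $o$, and let $s_o$ be the common value of $s_x$ for $x\in o$.

\begin{prop}\label{prop:bordism}
If $(\Sigma_0,c_0)$ and $(\Sigma_1,c_1)$ are bordant, then
\[
F(\Sigma_1,c_1)=\prod_os_o^{(\chi_o(\Sigma_1,c_1)-\chi_o(\Sigma_0,c_0))/2}\,F(\Sigma_0,c_0).
\]
\end{prop}

\begin{proof}
Make the last coordinate a Morse function on $M$ with distinct critical values. The colouring of $M$ restricts to each regular level. Between critical values the level changes by an isotopy. At a critical point of index $0$ a small unknotted sphere appears, and at one of index $1$ a tube is attached. Indices $3$ and $2$ are the reverses of these. A sphere raises the relevant $\chi_o$ by $2$ and a tube lowers it by $2$, so the formula follows from Lemma~\ref{lem:tube}.
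\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $b_o(L,c)$ be the number of components of a coloured link whose colours lie in $o$. For a coloured cobordism $\Sigma\colon L\to L'$ put
\[
s(\Sigma,c)=\prod_os_o^{(\chi_o(\Sigma,c)+b_o(L,c)-b_o(L',c))/2}.
\]
The exponents are integers, and they add under composition and split union. Given a split theory $H$, set $Z(L,c)=H(L,c)$ and $Z(\Sigma,c)=s(\Sigma,c)^{-1}H(\Sigma,c)$. By Propositions~\ref{prop:decomp} and~\ref{prop:bordism}, $Z$ is a symmetric monoidal functor on $\calB(X)$, and
\begin{equation}\label{eq:statesum}
H(L)=\bigoplus_cZ(L,c),\qquad H(\Sigma)=\sum_cs(\Sigma,c)\,Z(\Sigma,c).
\end{equation}
So the triple $(X,s,Z)$, which is natural under isomorphisms of theories, determines $H$.

Conversely, for any triple, \eqref{eq:statesum} defines a symmetric monoidal functor by (Q1). We must check that it returns the triple we began with. The coloured disc $(D_1,x)$ is invertible in $\calB(X)$, since removing a sphere and attaching a tube are bordisms. So the morphisms $e_x=Z(D_1,x)$ identify $A$ with $\one^{\oplus X}$. The pair of pants has only constant colourings, each of weight $1$, so the $e_x$ are orthogonal idempotents with sum $1$. The unknotted sphere bounds a ball, so $\epsilon(e_x)=s_x$.

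Colourings of $\Sigma[\gamma]$ are the same as colourings $c$ of $\Sigma$, with the $i$th unknot coloured $c(\gamma_i)$, and they have the same weights. By Lemma~\ref{lem:tethers}(3),
\[
H(\Sigma;\gamma,x)=\sum_{c:\ c(\gamma)=x}s(\Sigma,c)\,Z(\Sigma,c).
\]
Taking $\Sigma=D_2$ and $\gamma=a_1\op a_2$ recovers the quandle operation. Taking $\gamma$ to be a generating list recovers $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The quandle is trivial, so a coloured manifold is a pair of disjoint manifolds, one red and one green. We identify $\calB(X)$ by a Pontryagin--Thom argument, as in Sanderson's computation of link bordism \cite{San}.

Consider maps $(f_r,f_g)\colon I^3\to\mathbb C^2\setminus\{0\}\simeq S^3$ that equal $(1,1)$ near the boundary. Taking the zero sets of $f_r$ and $f_g$, for generic maps and homotopies, gives a symmetric monoidal functor from the fundamental groupoid of $\Omega^3S^3$ to $\calB(X)$. Conversely, an oriented submanifold of codimension two in $I^k$ is the regular zero set of a section of a complex line bundle. Prescribed boundary values for a defining function amount to a trivialisation of this bundle over $\partial I^k$. The trivialisation extends over $I^k$ for $k=3,4,5$, because $H^2(I^k,\partial I^k)=0$. These three cases show that the functor is essentially surjective, full and faithful.

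The groups $\pi_3S^3$ and $\pi_4S^3$ are stable. So $\calB(X)$ is the fundamental groupoid of $\Omega^\infty S^\infty$, which is the free symmetric monoidal groupoid on one invertible object \cite{JO}. The red-green Hopf link comes from a map of degree $\pm1$, so it is a generator. Thus $Z$ amounts to one invertible object of $\calC$, and interchanging the colours does not change that object.
\end{proof}

For graded vector spaces the invertible object is a line in some degree, and in Lee's theory that degree is $2$. In this sense Lee's is the only split theory of rank two.

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
Let $\phi$ be a homeomorphism of $I^3\times I$ that fixes the boundary and takes $\Sigma_1$ to $\Sigma_0$, preserving their orientations. Homeomorphisms of surfaces are isotopic to diffeomorphisms, and normal bundles of surfaces in $4$--manifolds are unique up to ambient isotopy \cite[Section 9.3]{FQ}. So we may assume that $\phi$ is the identity near the boundary and a diffeomorphism near $\Sigma_1$.

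Join the identity to $\phi$ by the straight line homotopy, made stationary near its ends. Perturb it rel boundary to a map $\Phi$ that is smooth near the preimage of $\Sigma_0$ and transverse to $\Sigma_0$. Then $M=\Phi^{-1}(\Sigma_0)$ is a smooth bordism from $\Sigma_0$ to $\Sigma_1$, and $\Phi$ induces a homomorphism $Q(M)\to Q(\Sigma_0)$. So for every colouring $c$ of $\Sigma_0$, the coloured cobordisms $(\Sigma_0,c)$ and $(\Sigma_1,\phi^*c)$ are bordant. They have the same Euler characteristics $\chi_o$, so by Proposition~\ref{prop:bordism} they induce the same map. Since $\phi^*$ is a bijection on colourings, summing over $c$ gives $F(\Sigma_0)=F(\Sigma_1)$.
\end{proof}

\end{document}
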